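# When is the transversal structure of an isotropic subbundle of $TM\oplus T^*M$ well defined?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vaisman proved that the transversal structure of a leaf of an integrable big-isotropic structure is unique up to diffeomorphism, assuming "strong local decomposability". We replace this assumption by a rank condition, which is necessary and sufficient for real-analytic structures. For smooth structures the local form of the condition is necessary and sufficient for a stable form of uniqueness. In corank one, uniqueness always holds. In corank at least two it can fail, and the transversal structures of a single leaf can have infinitely many moduli.

## 1. Introduction

Manifolds are smooth and second countable. On $\mathbb TM=TM\oplus T^*M$ we use the projection $a:\mathbb TM\to TM$, and the pairing and bracket
$$\langle X+\xi,Y+\eta\rangle=\xi(Y)+\eta(X),\qquad [\![X+\xi,Y+\eta]\!]=[X,Y]+L_X\eta-i_Yd\xi .$$
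A *structure* means an integrable big-isotropic structure in the sense of Vaisman [V]: an isotropic subbundle $E\subset\mathbb TM$ whose sections are closed under the bracket. On such sections this bracket is the Courant bracket. The distribution $a(E)$ integrates to a singular foliation with connected leaves. Put
$$c=\dim M-\operatorname{rk}E,\qquad \rho(x)=\dim a(E_x),\qquad \nu(x)=\dim(E_x\cap T_xM).$$
We call $c$ the *corank*; Dirac structures are the case $c=0$. We have $\nu\le\rho$. The function $\rho$ is lower semicontinuous and $\nu$ is upper semicontinuous.

The pullback by a map $f$ is $f^!E=\{X+f^*\xi: f_*X+\xi\in E\}$. Two germs of structures are *isomorphic* if one is the pullback of the other by a germ of smooth diffeomorphism.

A *slice* at $x_0$ is a submanifold $N\ni x_0$ that is transverse to $a(E)$ and satisfies $T_{x_0}M=T_{x_0}N\oplus a(E_{x_0})$. The pullback $E_N$ of $E$ to a transverse submanifold is a structure of the same corank [V, Prop. 4.1, Cor. 4.1]. For a slice, the germ $(E_N,x_0)$ is called a *transversal structure* of the leaf $S$ through $x_0$. We say that the transversal structure of $S$ is *unique* if all slices at all points of $S$ give isomorphic germs.

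### Known results

Uniqueness was proved for Poisson structures by Weinstein [W], and for all Dirac structures by Dufour and Wade [DW, Thm. 4.5]. The main local theorem of [V], Proposition 4.3, extends it to *strongly locally decomposable* structures. I know of no later weakening of this hypothesis, and of no earlier example of non-uniqueness.

Later work gave splitting theorems up to gauge transformation by a closed 2-form. These are due to Blohmann [B] and Bursztyn–Lima–Meinrenken [BLM] for Dirac structures, and to Aguero–Rubio [AR] for complex Dirac structures. The Dirac splitting extends readily to all coranks (Lemma 3). It shows that two transversal structures of a leaf agree up to a diffeomorphism *and a gauge transformation*. We determine when the gauge transformation can be removed.

### New results

A *family* is a smooth family $(G_\lambda)_{\lambda\in\Lambda}$ of structures on a manifold $Q$, where $\Lambda$ is a finite-dimensional manifold. A germ *occurs* in the family if it is isomorphic to $(G_\lambda,w)$ for some $\lambda\in\Lambda$ and $w\in Q$. A set of transversal structures has *infinitely many moduli* if there is no family in which they all occur. Such a set contains uncountably many isomorphism classes, since $Q$ may be a countable disjoint union.

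**Theorem A.** *Let $E$ be a real-analytic structure on a connected manifold, and let $S$ be a leaf of dimension $r$. The transversal structure of $S$ fails to be unique if and only if*
$$c\ge2\qquad\text{and}\qquad \min_M\nu<r<\max_M\rho .$$
*In that case, at every point of $S$, the transversal structures of the analytic slices already have infinitely many moduli.*

For smooth structures we use the open set
$$\mathcal B_r=\{x\in M:\ \nu(x)<r<\rho(x)\}.$$
Call a slice $N$ at $x_0$ *stable* if $T_{x_0}N$ has a neighbourhood $\mathcal V$ in the Grassmann bundle of $M$ with the following property. Whenever $N'$ is a submanifold and $T_xN'\in\mathcal V$, the germ $(E_{N'},x)$ is isomorphic to $(E_N,y)$ for some $y\in N$.

**Theorem B.** *Let $E$ be a smooth structure, $S$ a leaf of dimension $r$, and $x_0\in S$.*

1. *If $c\le1$, or if $S\cap\overline{\mathcal B_r}=\emptyset$, the transversal structure of $S$ is unique.*
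2. *If $c\ge2$ and some slice $N$ at $x_0$ satisfies $x_0\in\overline{N\cap\mathcal B_r}$, the transversal structures at $x_0$ have infinitely many moduli. This holds already for the slices tangent to $N$ to infinite order at $x_0$.*
3. *A slice at $x_0$ is stable if and only if $c\le1$ or $x_0\notin\overline{\mathcal B_r}$.*

**Corollary C.**

1. *Uniqueness holds for all leaves of all smooth rank $k$ structures on $m$-manifolds if and only if $k\le1$ or $k\ge m-1$.*
2. *Let $S$ be a leaf of a smooth structure with $TS\not\subset E$. Its transversal structure is unique if and only if $c\le1$ or $\rho$ is constant near $S$.*

Theorem B(1) contains the uniqueness theorems of [W], [DW] and [V]. In fact, Section 2 shows that Vaisman's hypothesis excludes every singular leaf of every non-Dirac structure.

Parts (1) and (2) of Theorem B leave some smooth cases with $TS\subset E$ undecided. Example 4 shows that no criterion in terms of $c,\rho,\nu$ can decide all of these.

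The uniqueness proof uses Moser's path method and the standard flow formula for the bracket, as in [BLM]. The non-uniqueness proof counts jets, an idea that goes back to Poincaré. The main new estimate is Lemma 6.

### Standard facts

We use the identities
$$[\![\sigma,\tau]\!]+[\![\tau,\sigma]\!]=d\langle\sigma,\tau\rangle,\qquad a(e)\langle\sigma,\tau\rangle=\langle[\![e,\sigma]\!],\tau\rangle+\langle\sigma,[\![e,\tau]\!]\rangle,\qquad [\![dh,\sigma]\!]=0. \tag{1}$$
The second one gives $[\![\Gamma E,\Gamma E^\perp]\!]\subset\Gamma E^\perp$. Linear algebra gives
$$E\cap T^*M=\operatorname{ann}a(E^\perp),\qquad \dim a(E^\perp)=\rho+c,\qquad \dim(E^\perp\cap TM)=\nu+c. \tag{2}$$
For a closed 2-form $B$, the gauge transformation $e^B(X+\xi)=X+\xi+i_XB$ preserves $a$, the pairing and the bracket. Write $E^B=e^BE$. Then $f^!(E^B)=(f^!E)^{f^*B}$ and $(f\circ g)^!=g^!f^!$.

## 2. Vaisman's hypothesis

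Take a tubular neighbourhood $U$ of a piece of the leaf through $x$, with vertical bundle $V$. Put
$$\mathcal H=\{X: X+\xi\in E\text{ for some }\xi\in\operatorname{ann}V\}.$$
Vaisman calls $E$ *locally decomposable* if every $x$ has such a neighbourhood with $TU=\mathcal H\oplus V$. He calls it *strongly* locally decomposable if this holds for all such tubular neighbourhoods.

**Proposition 1.** *If $c\ge1$ and $E$ is strongly locally decomposable, then $\nu=\rho$. Hence $\rho$ is locally constant and every $\mathcal B_r$ is empty.*

*Proof.* Let $X+\xi\in E_x$. Every complement $V_x$ of $a(E_x)$ is the vertical space of some tubular neighbourhood. Since $\mathcal H_x\subset a(E_x)$, decomposability gives $\mathcal H_x=a(E_x)$. So $X+\xi'\in E_x$ for some $\xi'\in\operatorname{ann}V_x$. By (2), $\xi-\xi'$ annihilates $a(E_x^\perp)$. Thus $\xi$ vanishes on $V_x\cap a(E_x^\perp)$.

Every vector of $a(E_x^\perp)\setminus a(E_x)$ lies in some complement $V_x$. These vectors span $a(E_x^\perp)$, because $c\ge1$. Hence $\xi\in E_x$ by (2), and so $X\in E_x$. This proves $\nu=\rho$. Semicontinuity then makes this function locally constant. ∎

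## 3. The local model

**Lemma 2.** *Let $F$ be a structure, $B_t$ a smooth path of closed 2-forms, and $F_t=F^{B_t}$. Let $X_t+\xi_t$ be a smooth path of sections of $F_t$, and let $\phi_t$ be the flow of $X_t$. Wherever the flow is defined,*
$$\phi_t^!F_t=(F_0)^{C_t},\qquad C_t=\int_0^t\phi_\tau^*(\dot B_\tau+d\xi_\tau)\,d\tau .$$
*If $\dot B_t+d\xi_t=0$ on the set $\Omega=\{y:a(F_y)\ne0\}$ for all $t$, then $\phi_t^!F_t=F_0$.*

*Proof.* Put $T_t=e^{-C_t}\phi_t^*$. For a local section $\sigma$ of $F$, put $\sigma_t=e^{B_t}\sigma$. Then
$$\frac d{dt}T_t\sigma_t=T_t\Big(L_{X_t}\sigma_t+i_{a(\sigma)}\dot B_t-i_{a(\sigma)}(\dot B_t+d\xi_t)\Big)=T_t[\![X_t+\xi_t,\sigma_t]\!].$$
The bracket is a section of $F_t$. So, as $\sigma$ runs through a local frame, the vectors $(T_t\sigma_t)(y)$ have derivatives that are linear combinations of these same vectors, with smooth coefficients. Their span is therefore independent of $t$. This proves the formula.

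The formula shows that $\phi_t$ preserves $a(F)$, and hence $\Omega$. Under the last hypothesis, $C_t$ therefore vanishes on $\Omega$. Outside $\Omega$, gauge transformations fix $F_0$. ∎

The next lemma is the splitting theorem of [B, BLM] without the maximality assumption.

**Lemma 3.** *Let $N$ be a slice at $x_0$, and let $r=\rho(x_0)$. After shrinking $N$, there are a ball $D\subset\mathbb R^r$ about $0$, an open embedding $\psi:D\times N\to M$ with $\psi(0,y)=y$, and a closed 2-form $\omega$ such that*
$$\psi^!E=(TD\times E_N)^\omega .$$
*If $E$ and $N$ are analytic, $\psi$ can be taken analytic.*

*Proof.* Choose local sections $e_1,\dots,e_r$ of $E$ that project to a basis of $a(E_{x_0})$. Let $q:\mathbb R^r\times M\to M$ be the projection. Apply Lemma 2, with $B_t=0$, to the section $\sum s_ie_i$ of $q^!E=T\mathbb R^r\times E$. Its time-one flow $\Phi$ is defined near $(0,x_0)$, and $\Phi^!q^!E=(q^!E)^C$ with $C$ closed.

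The map $\psi=q\circ\Phi|_{D\times N}$ has invertible differential at $(0,x_0)$. Pulling the last identity back to $D\times N$ gives the result. For analytic data, choose the $e_i$ analytic. ∎

From now on we work in such a chart. We regard $N$ as an open subset of $\mathbb R^n$, with $x_0=(0,0)$. Put $\Omega=\{y\in N:a(E_{N,y})\ne0\}$. Then
$$\{\rho>r\}=D\times\Omega,\qquad 0\notin\Omega, \tag{3}$$
and $D\times\{0\}$ is an open piece of the leaf $S$.

For a local map $f:N\to D$, put $\gamma_f(y)=(f(y),y)$. The structure induced on the graph of $f$ is
$$E_f:=\gamma_f^!E=(E_N)^{\gamma_f^*\omega}.$$
For $f=0$ this is $E_N$. The germs of slices at points of $D\times\{0\}$ are exactly the germs of graphs at $y=0$. For a path $f_t$, Cartan's formula gives
$$\frac d{dt}\gamma_{f_t}^*\omega=d\beta_t,\qquad \beta_t=\sum_i\dot f^{\,i}_t\,\alpha_i,\qquad \alpha_i=\gamma_{f_t}^*(i_{\partial_{s_i}}\omega). \tag{4}$$

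The fibre $E_f(y)$ depends only on the 1-jet of $f$ at $y$. Call this 1-jet *admissible* if $E_f(y)\cap T_yN=0$. This is an open condition. Every 1-jet at $y=0$ is admissible, because $E_f(0)\subset T_0^*N$.

Where the 1-jet of $f$ is admissible, $E_f$ projects isomorphically onto a subbundle $P_f\subset T^*N$. Its annihilator
$$K_f=\operatorname{ann}P_f=E_f^\perp\cap TN$$
is then a subbundle of rank $c$.

## 4. Uniqueness

In this section we assume that $c\le1$ or $x_0\notin\overline{\mathcal B_r}$. In the second case we shrink the chart so that it misses $\mathcal B_r$.

**Lemma 4.** *Let $f_t^\lambda$ be maps into $D$, defined near $y_1\in N$ and smooth in $t\in[0,1]$ and in a parameter $\lambda$ near $0\in\mathbb R^p$. Suppose that the 1-jet of $f_t^0$ at $y_1$ is admissible for all $t$. Suppose also that either $y_1=0$ or $f_t^0(y_1)$ is independent of $t$.*

*Then for small $\lambda$ there are open embeddings $\phi^\lambda$ of a fixed neighbourhood of $y_1$ into $N$, with $\phi^0(y_1)=y_1$ and*
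$$(\phi^\lambda)^!E_{f_1^\lambda}=E_{f_0^\lambda}.$$

*Proof.* We work with $(y,\lambda)$ near $(y_1,0)$. By compactness of $[0,1]$, the neighbourhoods below can be chosen independently of $t$. We drop the indices $t,\lambda$.

With $\beta$ as in (4), we construct $\xi\in\Gamma(P_f)$, smooth in all variables, such that
$$d(\beta+\xi)=0\ \text{ on }\Omega,\qquad\text{and}\qquad \xi(y_1)=0\ \text{ whenever }\beta(y_1)=0. \tag{5}$$

*Case $c=0$.* Here $P_f=T^*N$. Take $\xi=-\beta$.

*Case $c=1$.* The line bundle $K_f$ has a nowhere vanishing section $Z$, smooth in $(t,\lambda,y)$. Let $H$ be the affine hyperplane through $y_1$ orthogonal to $Z(y_1)$. Solve
$$Zh=\beta(Z),\qquad h|_H=0$$
by integrating along $Z$, and put $\xi=dh-\beta$. Then $\xi(Z)=0$, so $\xi\in\Gamma(P_f)$. The form $\beta+\xi$ is closed. If $\beta(y_1)=0$, then $dh(y_1)=0$. So (5) holds.

*Case where the chart misses $\mathcal B_r$.* Let $y\in\Omega$, $x=\gamma_f(y)$ and $V=\operatorname{im}d_y\gamma_f$. By (3), $\rho(x)>r$, and therefore $\nu(x)\ge r$. Admissibility gives $E_x\cap V=0$. Since $V$ has codimension $r$,
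$$T_xM=(E_x\cap T_xM)\oplus V.$$
Write $\partial_{s_i}=w_i+\gamma_{f*}Y_i$ accordingly. Both $\partial_{s_i}+i_{\partial_{s_i}}\omega$ and $w_i$ lie in $E_x$, hence so does their difference. This means that $Y_i+\alpha_i\in E_f(y)$.

Thus $\beta$ takes values in $P_f$ on the open set $\Omega$. Let $\xi$ be the Euclidean orthogonal projection of $-\beta$ onto $P_f$. It is smooth and satisfies (5).

In all three cases, let $X$ be the unique vector field with $X+\xi\in\Gamma(E_f)$. For $\lambda=0$ it vanishes at $y_1$ for all $t$. If $y_1=0$, this is because $0\notin\Omega$. Otherwise $\beta(y_1)=0$, so $\xi(y_1)=0$, and admissibility gives $X(y_1)=0$.

The flow of $X$ therefore exists up to time $1$ for $(y,\lambda)$ near $(y_1,0)$. By (4), (5) and Lemma 2, its time-one map is the required $\phi^\lambda$. ∎

**Proof of Theorem B(1).** Two slices at points of $D\times\{0\}$ are graphs of germs $f_0,f_1$ at $0$. Apply Lemma 4 to $f_t=(1-t)f_0+tf_1$, with $y_1=0$. It shows that the two transversal structures are isomorphic. Every point of $S$ has such a chart, and $S$ is connected. ∎

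**Proof of Theorem B(3), "if".** Let $g^\lambda:\mathbb R^n\to\mathbb R^r$ be the affine map with coefficients $\lambda$. Apply Lemma 4 to $f_t^\lambda=(1-t)g^\lambda$, with $y_1=0$. For all small $(y,\lambda)$ we get
$$(E_{g^\lambda},y)\cong(E_N,\phi^\lambda(y)).$$

Now let $f$ be any germ at $y$ whose 1-jet is close to the zero jet at $0$. This 1-jet is admissible, and it is the 1-jet at $y$ of some $g^\lambda$ with $\lambda$ small. Apply Lemma 4 to the segment from $f$ to $g^\lambda$, with $y_1=y$. It gives $(E_f,y)\cong(E_{g^\lambda},y)$.

These 1-jets form a neighbourhood of $T_{x_0}N$ in the Grassmann bundle, so $N$ is stable. ∎

## 5. Moduli

In this section $c\ge2$. For a 1-jet of $f$ at $y$, write $x=\gamma_f(y)$ and $V=\operatorname{im}d_y\gamma_f$. Call the 1-jet *active* if it is admissible, $y\in\Omega$, and $\dim(E_x^\perp\cap V)<c$. This is an open condition.

**Lemma 5.**

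1. *If $(s,y)\in\mathcal B_r$, the active 1-jets are dense among the admissible 1-jets at $y$ with $f(y)=s$.*
2. *At an active 1-jet, some $\alpha_i=\gamma_f^*(i_{\partial_{s_i}}\omega)$ is nonzero on $K_f(y)$.*

*Proof.* For the first claim, (3) gives $y\in\Omega$. By (2), a generic subspace $V$ of codimension $r$ meets $E_x^\perp\cap T_xM$ in dimension $\max(0,c+\nu(x)-r)$. This is less than $c$.

For the second claim, note that $E^\perp=(TD\times E_N^\perp)^\omega$. Let $Z\in K_f(y)$ and $v=\gamma_{f*}Z$. Since $Z\in E_f^\perp$, we have $Z-i_Z\gamma_f^*\omega\in E_N^\perp$.

Suppose that $\alpha_i(Z)=0$ for all $i$. Then $i_v\omega$ vanishes on $TD$, so it is the pullback of $i_Z\gamma_f^*\omega$ under $D\times N\to N$. Hence $v-i_v\omega\in TD\times E_N^\perp$, that is, $v\in E_x^\perp$. If this held for all $Z\in K_f(y)$, we would get $\dim(E_x^\perp\cap V)\ge c$. ∎

The next lemma says that few infinitesimal gauge transformations $d(g\alpha)$ can be undone by vector fields. Let $\mathfrak m$ be the ideal of germs vanishing at $y$.

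**Lemma 6.** *Let $F$ be a germ at $y\in\mathbb R^n$ of a structure of corank $c\ge2$, with $F_y\cap T_y\mathbb R^n=0$ and $a(F_y)\neq0$. Let $K=F^\perp\cap T\mathbb R^n$, and let $\alpha$ be a 1-form that is nonzero on $K_y$. Call a function germ $g$ $\ell$-trivial if there is a vector field $X$ such that*
$$\langle[\![X+g\alpha,e]\!],e'\rangle\in\mathfrak m^{\ell+1}\qquad\text{for all }e\in\Gamma F,\ e'\in\Gamma F^\perp. \tag{6}$$
*Then the $\ell$-jets of $\ell$-trivial germs form a vector space of dimension at most*
$$(n+c+1)\binom{n+\ell}{n-1}.$$

*Proof.* We use the following elementary fact.

$(*)$ Let $Y$ be a vector field transverse to a hypersurface $H\ni y$, and let $A$ be a matrix of functions. If a vector-valued germ $u$ satisfies $Yu-Au\in\mathfrak m^{\ell+1}$, and $u|_H$ has zero $(\ell+1)$-jet at $y$, then $u\in\mathfrak m^{\ell+2}$.

To see this, straighten $Y$. If $u\in\mathfrak m^j$ with $0\le j\le\ell+1$, then $Yu\in\mathfrak m^j$. Integrating from $H$ gives $u\in\mathfrak m^{j+1}$, and $(*)$ follows by induction.

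Fix $e\in\Gamma F$ such that $Y=a(e)$ is nonzero at $y$. Fix a frame $e'_1,\dots,e'_{n+c}$ of $F^\perp$, and write $[\![e,e'_j]\!]=\sum_kA_{jk}e'_k$. The bundle $K$ has rank $c\ge2$, so it has sections $Z_0,Z_1$ with
$$Z_0(y)\ne0,\qquad \alpha(Z_0)=0,\qquad \alpha(Z_1)=1.$$
Fix hypersurfaces $H$ and $H'$ through $y$, transverse to $Y$ and $Z_0$ respectively.

Let $\mathcal S$ be the vector space of triples of germs $(X,g,h)$ such that (6) holds and
$$\sigma:=X+g\alpha-dh\quad\text{satisfies}\quad\langle\sigma,e\rangle=0.$$
Every $\ell$-trivial $g$ belongs to such a triple, since the equation $Yh=\langle X+g\alpha,e\rangle$ can be solved for $h$.

For a triple in $\mathcal S$, put $u_j=\langle\sigma,e'_j\rangle$. By (1),
$$[\![e,\sigma]\!]=-[\![\sigma,e]\!]=-[\![X+g\alpha,e]\!].$$
Hence (1) and (6) give
$$Yu_j-\sum_kA_{jk}u_k=\langle[\![e,\sigma]\!],e'_j\rangle\in\mathfrak m^{\ell+1}. \tag{7}$$
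We also have
$$\langle\sigma,Z_0\rangle=-Z_0h,\qquad \langle\sigma,Z_1\rangle=g-Z_1h. \tag{8}$$
Both left sides in (8) are combinations of the $u_j$ with smooth coefficients, because $Z_0,Z_1\in\Gamma F^\perp$.

Let $R$ be the linear map that sends a triple to the $(\ell+1)$-jets at $y$ of
$$u_1|_H,\ \dots,\ u_{n+c}|_H,\ \ h|_{H'}.$$
Its target has dimension $(n+c+1)\binom{n+\ell}{n-1}$.

Suppose that a triple lies in $\ker R$. By (7) and $(*)$, all $u_j$ lie in $\mathfrak m^{\ell+2}$. The first equation of (8) and $(*)$ then give $h\in\mathfrak m^{\ell+2}$. The second equation gives $g\in\mathfrak m^{\ell+1}$. So the linear map sending a triple to the $\ell$-jet of $g$ factors through $R$, which proves the bound. ∎

To pass from this infinitesimal statement to actual isomorphisms we need a form of Sard's theorem.

**Lemma 7.** *Let $\Psi:W\to J$ and $\Theta:W'\to J$ be smooth maps of manifolds. Suppose that $\operatorname{im}d_w\Psi\not\subset\operatorname{im}d_{w'}\Theta$ whenever $\Psi(w)=\Theta(w')$. Then $\Psi^{-1}(\Theta(W'))$ is meagre in $W$.*

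*Proof.* The set in question is the projection to $W$ of the closed set $\Sigma=\{(w,w'):\Psi(w)=\Theta(w')\}$. For $z\in\Sigma$, put
$$T(z)=\{(\dot w,\dot w'):d\Psi(\dot w)=d\Theta(\dot w')\}.$$
By hypothesis, $T(z)$ does not project onto the tangent space of $W$. Let $\Sigma_j\subset\Sigma$ be the set where $T(z)$ has codimension $j$.

Near $z\in\Sigma_j$, use a chart of $J$ and choose $j$ components of $\Psi-\Theta$ with independent differentials. Their zero set is a submanifold $\Sigma'$ that locally contains $\Sigma$. For $z'\in\Sigma_j$ near $z$ we have $T(z')\subset T_{z'}\Sigma'$, with equality by dimension. So all these $z'$ are critical points of the projection $\Sigma'\to W$. By Sard's theorem their image has measure zero.

Countably many such pieces cover $\Sigma$. The projection of $\Sigma$ is thus a $\sigma$-compact set of measure zero, and so it is meagre. ∎

**Proposition 8.** *Fix a family $(G_\lambda)_{\lambda\in\Lambda}$ on $Q$. There is an $\ell$ with the following property. Let $y\in N$. Let $W$ be the manifold of $(\ell+1)$-jets at $y$ with active 1-jet, or its submanifold on which $f(y)$ has a prescribed value. Then the jets of those $f$ for which $(E_f,y)$ occurs in the family form a meagre subset of $W$.*

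*Proof.* We may assume that $\dim Q=n$ and $\operatorname{rk}G_\lambda=n-c$. Put $p=n+\dim\Lambda$. Since $\binom{n+\ell}{n}=\frac{\ell+1}{n}\binom{n+\ell}{n-1}$, we can choose $\ell$ with
$$\binom{n+\ell}{n}-1-(n+c+1)\binom{n+\ell}{n-1}>p. \tag{9}$$

Let $J$ be the manifold of $\ell$-jets at $y$ of rank $n-c$ subbundles of $\mathbb T\mathbb R^n$, viewed as maps into a Grassmannian. The Lie group $\mathcal G$ of $(\ell+1)$-jets of diffeomorphisms fixing $y$ acts on $J$. The assignment $f\mapsto E_f$ induces a smooth map $\Psi:W\to J$.

Cover $Q$ by countably many charts. In each chart, translate $w$ to $y$ and take the $\ell$-jet of $(G_\lambda,w)$. This defines a smooth map $\theta:\Lambda'\to J$ on a manifold $\Lambda'$ of dimension $p$. Define $\Theta:\mathcal G\times\Lambda'\to J$ by letting $\mathcal G$ act on the values of $\theta$. The jets in the statement lie in $\Psi^{-1}(\operatorname{im}\Theta)$. It remains to check the hypothesis of Lemma 7.

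Take a point of $W$, represented by $f$, and put $F=E_f$. The tangent space of $J$ at $j^\ell F$ consists of the $\ell$-jets of sections of $\operatorname{Hom}(F,\mathbb T\mathbb R^n/F)$. The tangent space $O$ of the $\mathcal G$-orbit consists of the jets of the homomorphisms
$$e\mapsto L_Xe \bmod F,\qquad X(y)=0.$$
At any point of $\Theta^{-1}(j^\ell F)$, the image of $d\Theta$ contains $O$ with codimension at most $p$.

Choose $\alpha=\alpha_i$ as in Lemma 5(2). Let $g$ be a polynomial of degree at most $\ell$ with $g(y)=0$. Replacing $f^i$ by $f^i+tg$ gives a curve in $W$. By (4), $d\Psi$ sends its velocity to the $\ell$-jet of
$$e\mapsto i_{a(e)}d(g\alpha)\bmod F.$$
Now $[\![X+g\alpha,e]\!]=L_Xe-i_{a(e)}d(g\alpha)$. So if this jet lies in $O$, then $g$ is $\ell$-trivial.

These polynomials $g$ form a space of dimension $\binom{n+\ell}{n}-1$. By Lemma 6 and (9), the space $(\operatorname{im}d\Psi+O)/O$ has dimension greater than $p$. Hence $\operatorname{im}d\Psi\not\subset\operatorname{im}d\Theta$. ∎

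## 6. The remaining proofs

**Proof of Theorem B(3), "only if".** Suppose that $c\ge2$ and $x_0\in\overline{\mathcal B_r}$. Let $N$ be a slice at $x_0$, and let $\mathcal V$ be any neighbourhood of $T_{x_0}N$. By Lemma 5(1), $\mathcal V$ contains an active 1-jet, at some point $y$.

Apply Proposition 8 to the family consisting of the single structure $E_N$, on the original unshrunk slice. The jets in $W$ whose 1-jet lies in $\mathcal V$ form a nonempty open set, which is not meagre. So for some $f$ with 1-jet in $\mathcal V$, the germ $(E_f,y)$ is not isomorphic to any germ of $E_N$. Thus $N$ is not stable. ∎

**Proof of Theorem B(2).** Build the chart on the given slice $N$. Choose distinct points $y_j\to0$ with $(0,y_j)\in\mathcal B_r$. They are nonzero by (3). Fix a family, and take $\ell$ from Proposition 8.

Let $\mathcal X$ be the Fréchet space of smooth maps $f:\mathbb R^n\to\mathbb R^r$ that vanish to infinite order at $0$ and vanish at every $y_j$. Taking the $(\ell+1)$-jet at $y_j$ is a continuous linear map from $\mathcal X$ to the space of jets with value $0$. Bump functions show that it is onto. It is therefore open, and preimages of meagre sets are meagre.

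By Lemma 5(1), the admissible jets with value $0$ that are not active form a nowhere dense set. Together with Proposition 8, this shows that
$$\mathcal X_j=\{f\in\mathcal X:\ j^1_{y_j}f\text{ is admissible and }(E_f,y_j)\text{ occurs in the family}\}$$
is meagre. By Baire's theorem there is an $f\in\mathcal X$ outside every $\mathcal X_j$.

Near $0$, the graph of $f$ is a slice tangent to $N$ to infinite order. The 1-jet of $f$ is admissible at $0$, and hence at $y_j$ for large $j$. If $(E_f,0)$ occurred in the family, the same local diffeomorphism would show that $(E_f,y_j)$ occurs for large $j$. This contradicts the choice of $f$. ∎

**Proof of Theorem A.** If $c\le1$, or if one of the two strict inequalities fails, Theorem B(1) gives uniqueness.

Otherwise, the sets $\{\rho>r\}$ and $\{\nu<r\}$ are nonempty. Each is the set where an analytic bundle map, $E\to TM$ or $E\to T^*M$, has rank above a given value. So both are open and dense, and so is their intersection $\mathcal B_r$.

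Take an analytic chart as in Lemma 3 at any $x_0\in S$. Choose points $(s_j,y_j)\in\mathcal B_r$ with $y_j\to0$. By analyticity, the nonempty set $\{s\in D:(s,y_j)\in\mathcal B_r\}$ is dense in $D$. By Lemma 5(1), the active 1-jets are therefore open and dense among all admissible 1-jets at $y_j$.

Let $\mathcal X$ be the Fréchet space of entire maps $\mathbb C^n\to\mathbb C^r$ that are real on $\mathbb R^n$ and vanish at $0$. Since $y_j\ne0$, polynomial interpolation shows that $\mathcal X$ maps onto the space of all real $(\ell+1)$-jets at $y_j$.

Given a family, define $\mathcal X_j$ as in the previous proof, where admissibility includes $f(y_j)\in D$. Each $\mathcal X_j$ is meagre, by Proposition 8 with no prescribed value. As before, any $f$ outside $\bigcup_j\mathcal X_j$ defines an analytic slice at $x_0$ whose transversal structure does not occur in the family. ∎

**Proof of Corollary C.** For part 1, if $k\ge m-1$ then $c\le1$, and if $k\le1$ then every $\mathcal B_r$ is empty. In both cases Theorem B(1) applies.

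If $2\le k\le m-2$, take the product of Example 1 below with the structure $T^*\mathbb R^{k-2}$ and with the zero structure on $\mathbb R^{m-k-2}$. It has $c\ge2$, $\nu=0$, $\max\rho=2$ and a leaf of dimension $1$. Theorem A gives non-uniqueness.

For part 2, Theorem B(1) gives the "if" direction. Conversely, suppose that $c\ge2$ and that $\rho$ is not constant on any neighbourhood of $S$. By (3), the set of points of $S$ near which $\rho$ is constant is open and closed in $S$, so it is empty.

Since $TS\not\subset E$, there is an $x_0\in S$ with $\nu(x_0)<r$. Then $\nu<r$ near $x_0$, and $0\in\overline\Omega$ in a chart at $x_0$. So $x_0\in\overline{N\cap\mathcal B_r}$, and Theorem B(2) applies. ∎

## 7. Examples

**Example 1: non-uniqueness in the lowest possible dimension.** On $\mathbb R^4$ with coordinates $s$ and $y=(u,v,z)$, any function $b$ defines a structure of corank two:
$$E=\big(\operatorname{span}\{\partial_s,\ u\partial_u+dz\}\big)^{db\wedge dv}=\operatorname{span}\{\partial_s+b_s\,dv,\ \ u\partial_u+dz+ub_u\,dv\}. \tag{10}$$
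The line $S=\{y=0\}$ is a leaf. For the slice $s=f(y)$, put $\tilde b(y)=b(f(y),y)$. Then $E_f$ is spanned by $u\partial_u+\eta$, where
$$\eta=dz+u\tilde b_u\,dv,\qquad \eta\wedge d\eta=(u\tilde b_u)_u\;dz\wedge du\wedge dv. \tag{11}$$
The plane field $\ker\eta$ is an invariant of $E_f$.

Take $b=s$, so that $E=\operatorname{span}\{\partial_s+dv,\ u\partial_u+dz\}$. The slice $s=0$ gives an integrable plane field. The slice $s=u$ gives a contact structure. So these two transversal structures at the origin are not isomorphic. By Corollary C(1), no such example exists in dimension less than four.

**Example 2: local decomposability is not enough.** Let $E$ be the product of the graph of the Poisson structure $\partial_p\wedge\partial_q+u\,\partial_u\wedge\partial_z$ on $\mathbb R^4$ with the zero structure on $\mathbb R^2$. Dirac structures are locally decomposable [DW, V]. Adding $\mathbb R^2$ to the fibres of their tubular neighbourhoods shows that $E$ is locally decomposable too.

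Here $c=2$, $\nu=0$ and $\max\rho=4$. By Theorem A, the transversal structures of each two-dimensional leaf have infinitely many moduli. So the word "strongly" cannot be deleted from [V, Prop. 4.3].

**Example 3: Lie subalgebras.** Let $\mathfrak h\subset\mathfrak g$ be a Lie subalgebra, and let $\pi$ be the Lie–Poisson structure on $\mathfrak g^*$. Then $E=\{\pi^\sharp\xi+\xi:\xi\in\mathfrak h\}$ is an analytic structure whose leaves are the $\mathfrak h$-orbits in $\mathfrak g^*$ [V, Ex. 2.7]. It has $\nu=0$ and $c=\operatorname{codim}\mathfrak h$.

By Theorem A, the transversal structure of an orbit is unique exactly when $\operatorname{codim}\mathfrak h\le1$, or the orbit is a point, or the orbit has maximal dimension.

**Example 4: for smooth structures, $c,\rho,\nu$ do not determine uniqueness.** For $i\ge1$, choose a nonzero smooth function $\theta_i$ with support in $(\frac1{i+1},\frac1i)$ and integral zero. Choose a nonzero smooth function $\chi_i$ on $\mathbb R^3$ with support in $\{2^{-i-1}<|y|<2^{-i}\}$. In (10), take
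$$b(s,y)=\sum_i\varepsilon_i\,\chi_i(y)\int_{-\infty}^s\theta_i(t)^\kappa\,dt,\qquad\kappa\in\{1,2\},$$
where $\varepsilon_i>0$ decreases fast enough to make both sums smooth. The function $\rho$ does not depend on $b$, and $\nu$ depends only on the zero set of $b_s$. So the two structures have the same $c$, $\rho$ and $\nu$.

Let $\kappa=1$. Then $\tilde b(y)\ne0$ forces $2^{-i-1}<|y|<2^{-i}$ and $\frac1{i+1}<f(y)<\frac1i$ for some $i$. If this happened along a sequence $y\to0$, we would have $f(0)=0$ and $|f(y)|/|y|\to\infty$, which is impossible. So $\tilde b=0$ near $0$ for every slice, and the transversal structure of $S$ is unique.

Let $\kappa=2$. The slice $s=0$ has $\tilde b=0$. The slice $s=1$ has $\tilde b=\sum_i\delta_i\chi_i$ with all $\delta_i>0$. The function $(u\,\partial_u\chi_i)_u$ is not identically zero, because $\chi_i$ is nonzero with compact support. By (11), $\ker\eta$ is integrable for the first slice, and is not integrable on any neighbourhood of $0$ for the second. So the transversal structure of $S$ is not unique.

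## References

[AR] D. Aguero, R. Rubio, *Complex Dirac structures: invariants and local structure*, arXiv:2105.05265.

[B] C. Blohmann, *Removable presymplectic singularities and the local splitting of Dirac structures*, arXiv:1410.5298.

[BLM] H. Bursztyn, H. Lima, E. Meinrenken, *Splitting theorems for Poisson and related structures*, J. Reine Angew. Math. 754 (2019); arXiv:1605.05386.

[DW] J.-P. Dufour, A. Wade, *On the local structure of Dirac manifolds*, Compos. Math. 144 (2008); arXiv:math/0405257.

[V] I. Vaisman, *Isotropic subbundles of $TM\oplus T^*M$*, arXiv:math/0610522.

[W] A. Weinstein, *The local structure of Poisson manifolds*, J. Differential Geom. 18 (1983), 523–557.
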